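\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sG}{\mathsf G}
\newcommand{\sR}{\mathsf R}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\convd}{\overset{\mathrm d}{\longrightarrow}}

\title{A short martingale proof of optimal detection of geometry\\ in random graphs at the critical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
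\maketitle

\begin{abstract}
A dense random geometric graph on $n$ vertices in dimension $d$ becomes indistinguishable from an Erd\H{o}s--R\'enyi graph as $d$ passes the scale $n^3$. Mao and Wee (2026) described this transition: when $d/n^3\to\lambda\in(0,\infty)$, the log-likelihood ratio has a normal limit and the signed triangle count is an optimal test statistic. We give a short proof of their theorem. Revealing the vertices one at a time, we show that the likelihood ratio is within $O(n^{-1/2})$ in $L^1$ of an explicit product with one factor per vertex. The passage from inner products to edges is one application of Bessel's inequality, and the argument needs neither the Wishart density nor a conditional limit theorem. The companion results for Gram matrices and rank statistics follow from the same construction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Detection of geometry at the critical threshold}

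Place $n$ independent uniform points on the unit sphere of $\R^d$, and join two of them whenever their inner product passes the level that makes the edge density equal to $p$. As $d$ grows, this graph comes to resemble $G(n,p)$. For fixed $p$, \citet{bder} located the change at $d\asymp n^3$: a count of signed triangles separates the two graphs when $d\ll n^3$, and no test beats guessing when $d\gg n^3$. Much of the later work concerns sparse graphs and smooth connection functions \citep{bbn,lmsy,mwx,dmswx,dmswx2,hms}.

Inside the window $d/n^3\to\lambda$, \citet{rr} computed the limiting total variation distance between the Wishart and Gaussian orthogonal ensembles. For graphs, \citet{hms} bounded the likelihood from above in terms of signed triangles, and \citet{linlu} used a truncated second moment to find the critical limit in a different model, with a quadratic connection function. The window for the threshold graph was settled by \citet{mw}. They found the normal limit of the log-likelihood ratio, and with it the smallest possible testing error.

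Their proof has two parts. They first expand the log-likelihood ratio of the matrix of inner products, starting from its exact density. This takes asymptotics of the multivariate gamma function, a fourth-order expansion of a log-determinant, and estimates for the norm and traces of a Wigner matrix. They then transfer the expansion to the graph through the theory of information loss of \citet{davies} and \citet{lecamyang}. That theory requires a conditional central limit theorem, which they obtain from two conditionally independent copies of the matrix and a joint moment computation.

We give a proof that uses none of these steps. It quotes two classical facts: the Diaconis--Freedman bound for the coordinates of one point on a sphere, and the martingale central limit theorem. The limit theorems for graphs and ranks in Section~\ref{sec:results} are due to Mao and Wee. Our contribution is the proof, together with the quantitative product formula behind it (Theorem~\ref{thm:product}).

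\subsection{Vertex exposure and a product formula}

Let $Y_{ij}$ be the normalized inner products. Given the first $k-1$ points, the vector $(Y_{ik})_{i<k}$ is nearly Gaussian, and its covariance is the current Gram matrix. To first order, vertex $k$ therefore multiplies the likelihood ratio of the matrix by
\[
1+d^{-1/2}\sum_{i<j<k}Y_{ij}Y_{ik}Y_{jk}.
\]
To pass to the graph, we condition on the edges under the null model. The new entries $Y_{ik}$ and $Y_{jk}$ are simply replaced by their conditional means. The only obstacle is the old entry $Y_{ij}$, which is correlated with the likelihood ratio accumulated so far. But the old entries are conditionally independent, so by Bessel's inequality a variable with bounded second moment is nearly uncorrelated with most of them. Hence $Y_{ij}$ may be replaced by its conditional mean too, and the likelihood ratio of the graph is close to a product of the same form.

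Several ingredients have precedents. Vertex exposure was used to bound relative entropy by \citet{bg} for matrices, and by \citet{lmsy} and \citet{mwx} for graphs; \citet{hms} also induct on the vertices. The nearest relative of our Bessel step is an estimate of \citet{dmswx}. They show by an entropy argument that the whole graph explains at most a constant times as much of the variance of an inner product as its own edge does. We need the finer fact that the two posterior means nearly agree. Writing the graph likelihood ratio as a conditional expectation, and the coupling that corrects the threshold, are taken from \citet{mw}.

\paragraph{Notation.}
The standard normal distribution function and density are $\Phi$ and $\phi$, and $\TV$ is total variation distance. Limits are as $n\to\infty$, and $o_Q(1)$ is a term that tends to zero in $Q$-probability. An \emph{array} $W=(W_{ij})_{1\le i<j\le n}$ is identified with a symmetric matrix with zero diagonal, and its \emph{$k$th row} means $(W_{ik})_{i<k}$. We put
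\[
S_n(W)=\binom n3^{-1/2}\sum_{1\le i<j<k\le n}W_{ij}W_{ik}W_{jk}.
\]

\section{Main results}\label{sec:results}

Let $x_1,\dots,x_n$ be independent and uniform on the unit sphere of $\R^d$. Write $P_{n,d}$ for the law of the array $Y_{ij}=\sqrt d\,\langle x_i,x_j\rangle$, and $Q_n$ for the law of an array of independent standard Gaussians. We assume throughout that
\begin{equation}\label{eq:critical}
d/n^3\longrightarrow\lambda\in(0,\infty),\qquad\text{and set}\qquad \theta=1/\sqrt{6\lambda}.
\end{equation}
The benchmark is the case in which all of $Y$ is observed.

\begin{proposition}[\citealp{rr}; spherical form by \citealp{mw}]\label{prop:matrix}
The variable $\log(\dd P_{n,d}/\dd Q_n)$ converges in law to $\cN(\theta^2/2,\theta^2)$ under $P_{n,d}$ and to $\cN(-\theta^2/2,\theta^2)$ under $Q_n$. Moreover, $\TV(P_{n,d},Q_n)\to2\Phi(\theta/2)-1$.
\end{proposition}

\noindent The proof for graphs does not use this proposition, which we recover in Section~\ref{sec:ranks}.

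\subsection{Random geometric graphs}

Fix $p\in(0,1)$. Let $P^{\sG}_{n,d}$ be the law of the graph $A_{ij}=\1\{Y_{ij}\ge\tau_{d,p}\}$, where $Y\sim P_{n,d}$ and $\tau_{d,p}$ gives each edge probability $p$. Let $Q^{\sG}_n$ be the law of $G(n,p)$. Define
\[
z_p=\Phi^{-1}(1-p),\qquad \rho_p=\frac{\phi(z_p)}{\sqrt{p(1-p)}},\qquad
\theta_p=\frac{\rho_p^3}{\sqrt{6\lambda}},\qquad \bar A_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}}.
\]
Thus $S_n(\bar A)$ is the normalized signed triangle count. The main theorem is the following.

\begin{theorem}[\citealp{mw}]\label{thm:main}
Assume \eqref{eq:critical}, and let $L^{\sG}=\dd P^{\sG}_{n,d}/\dd Q^{\sG}_n$. Then
\begin{equation}\label{eq:expansion}
\log L^{\sG}=\theta_p\,S_n(\bar A)-\frac{\theta_p^2}{2}+o_{Q_n^{\sG}}(1).
\end{equation}
Furthermore,
\[
\log L^{\sG}\convd\cN\Big(\pm\frac{\rho_p^6}{12\lambda},\,\frac{\rho_p^6}{6\lambda}\Big),
\qquad
\TV(P^{\sG}_{n,d},Q^{\sG}_n)\longrightarrow2\Phi\Big(\frac{\rho_p^3}{2\sqrt{6\lambda}}\Big)-1,
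\]
with the plus sign under $P^{\sG}_{n,d}$ and the minus sign under $Q^{\sG}_n$.
\end{theorem}

The two error probabilities of any test sum to at least $1-\TV(P^{\sG}_{n,d},Q^{\sG}_n)$. The next result therefore says that signed triangles are asymptotically optimal.

\begin{theorem}[\citealp{mw}]\label{thm:test}
Assume \eqref{eq:critical}. For the test that selects $P^{\sG}_{n,d}$ when $S_n(\bar A)>\theta_p/2$, the sum of the two error probabilities tends to $2\Phi(-\theta_p/2)$.
\end{theorem}

\subsection{Rank statistics and kernel matrices}

Let $m=\binom n2$, and let $\Pi(i,j)\in\{1,\dots,m\}$ be the rank of $Y_{ij}$ among all the entries. Write $P^{\sR}_{n,d}$ and $Q^{\sR}_n$ for the laws of $\Pi$ in the two models, and put $G_{ij}=\Phi^{-1}\big(\Pi(i,j)/(m+1)\big)$.

\begin{theorem}[\citealp{mw}]\label{thm:rank}
Assume \eqref{eq:critical}. The conclusions of Proposition~\ref{prop:matrix} hold for the pair $(P^{\sR}_{n,d},Q^{\sR}_n)$. For the test that selects $P^{\sR}_{n,d}$ when $S_n(G)>\theta/2$, the sum of the two error probabilities tends to $2\Phi(-\theta/2)$.
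\end{theorem}

A strictly increasing function $\kappa$ does not change ranks. So this test can be run on the kernel matrix $(\kappa(Y_{ij}))$ without knowing $\kappa$, and by Proposition~\ref{prop:matrix} no test does better asymptotically.

\section{Proofs of main results}\label{sec:proofs}

Section~\ref{sec:rows} replaces $P_{n,d}$ by a model with Gaussian rows, and Section~\ref{sec:graphs} proves Theorems~\ref{thm:main} and~\ref{thm:test}. Section~\ref{sec:ranks} treats matrices and ranks.

From now on $n$ is large, $C$ is a constant depending only on $p$ and $\lambda$, and $\E$ is expectation under $Q_n$. We realize $G(n,p)$ as $A_{ij}=\1\{Y_{ij}\ge z_p\}$ and abbreviate $\E_A=\E[\,\cdot\mid A]$. Given $A$, the entries of $Y$ are independent. With $K=1/\min\{p,1-p\}\ge2$, they satisfy
\begin{equation}\label{eq:B}
B_{ij}:=\E_AY_{ij}=\rho_p\bar A_{ij},\qquad \E_AY_{ij}^2\le K,\qquad \E_AY_{ij}^4\le3K.
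\end{equation}
The identity follows from $\int_z^\infty y\phi(y)\,\dd y=\phi(z)$. The bounds hold because each entry is conditioned on an event of probability at least $1/K$. By Jensen's inequality, $B_{ij}^2\le K$ and $\E B_{ij}^2=\rho_p^2\le1$.

Let $\cF_k$ and $\cG_k$ be generated by $(Y_{ij})_{i<j\le k}$ and $(A_{ij})_{i<j\le k}$, respectively. In sums over $i<j<k$ below, $k$ is fixed. The triangles completed by vertex $k$ are counted by
\[
X_k(W)=d^{-1/2}\sum_{i<j<k}W_{ij}W_{ik}W_{jk}.
\]

\subsection{Likelihood ratio for Gaussian rows}\label{sec:rows}

We start with the likelihood ratio of a single Gaussian vector.

\begin{lemma}\label{lem:gauss}
Let $M$ be a symmetric matrix with zero diagonal and $s:=\sum_{i<j}M_{ij}^2\le1/4$. Let $\ell$ be the density of $\cN(0,I+M)$ with respect to $\cN(0,I)$, and let $q(y)=\sum_{i<j}M_{ij}y_iy_j$. Then, under $\cN(0,I)$,
\[
\E\ell^2\le1+s+3s^2\qquad\text{and}\qquad\E(\ell-1-q)^2\le3s^2.
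\]
\end{lemma}

\begin{proof}
The eigenvalues $\mu_i$ of $M$ satisfy $\sum\mu_i^2=2s\le1/2$. Integrating in an eigenbasis gives
\[
\E\ell^2=\prod_i(1-\mu_i^2)^{-1/2}\le(1-2s)^{-1/2}\le1+s+3s^2.
\]
Also $\E q=0$, $\E q^2=s$ and $\E[\ell q]=s$, the last because $\E[\ell\,y_iy_j]=M_{ij}$ for $i<j$. Hence $\E(\ell-1-q)^2=\E\ell^2-1-s$.
\end{proof}

To keep the covariance close to the identity, we use the cutoff
\[
\chi_k=\1\Big\{\sum_{i<j<k}Y_{ij}^2\le Kn^2\Big\},
\]
which is $\cF_{k-1}$-measurable and nonincreasing in $k$. Given $A$, the sum has mean at most $Kn^2/2$ and variance at most $3Kn^2/2$, by \eqref{eq:B}. Chebyshev's inequality gives
\begin{equation}\label{eq:cutoff}
\E_A(1-\chi_k)\le3/n^2.
\end{equation}

Let $P'$ be the law of the array whose $k$th row, given $\cF_{k-1}$, is $\cN(0,I+M_k)$, where $M_k=\chi_kd^{-1/2}(Y_{ij})_{i,j<k}$. Lemma~\ref{lem:gauss} applies to $M_k$ with $s\le Kn^2/d\le C/n$. Let $\ell_k$ be the corresponding density, evaluated at the $k$th row. Then $L_k=\ell_2\cdots\ell_k$, with $L_1=1$, is an $(\cF_k)$-martingale under $Q_n$, and $L_n=\dd P'/\dd Q_n$. The lemma gives
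\begin{equation}\label{eq:row}
\ell_k=1+\chi_kX_k(Y)+r_k,\qquad\E[r_k\mid\cF_{k-1}]=0,\qquad\E[r_k^2\mid\cF_{k-1}]\le C/n^2.
\end{equation}
It also gives $\E[\ell_k^2\mid\cF_{k-1}]\le1+C/n$, whence
\begin{equation}\label{eq:L2}
\E L_k^2\le C\qquad(k\le n).
\end{equation}

To compare $P'$ with $P_{n,d}$, we use the following bound of \citet{df}. If $x$ is uniform on the unit sphere of $\R^d$, $1\le k\le d-4$, and $u_k$ consists of the first $k$ coordinates of $\sqrt d\,x$, then
\begin{equation}\label{eq:DF}
\TV\big(\operatorname{Law}(u_k),\cN(0,I_k)\big)\le\frac{2(k+3)}{d-k-3}.
\end{equation}

\begin{lemma}\label{lem:tv}
We have $\TV(P_{n,d},P')\le C/n$ and $\E|L^{\sG}-\E_AL_n|\le C/n$.
\end{lemma}

\begin{proof}
Condition on $x_1,\dots,x_{k-1}$, and let $R=I+d^{-1/2}(Y_{ij})_{i,j<k}$ be their Gram matrix. By rotation invariance, the $k$th row is distributed as $R^{1/2}u_{k-1}$. This law depends only on $R$, and by \eqref{eq:DF} it is within $Cn/d$ of $\cN(0,R)$. When $\chi_k=1$, the latter is the law of the $k$th row under $P'$. Coupling the two arrays optimally, row by row, and using \eqref{eq:cutoff} and \eqref{eq:L2}, we get
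\[
\TV(P_{n,d},P')\le\frac{Cn^2}d+P'(\chi_n=0)
\le\frac{Cn^2}d+\big(\E L_n^2\cdot\E(1-\chi_n)\big)^{1/2}\le\frac Cn.
\]

Next, $\E_AL_n$ is the likelihood ratio of the graph obtained by thresholding $Y\sim P'$ at $z_p$. Under $P_{n,d}$, moving the threshold from $z_p$ to $\tau_{d,p}$ changes a given edge with probability $|P_{n,d}(Y_{12}\ge z_p)-p|$, which is at most $C/d$ by \eqref{eq:DF} with $k=1$. A union bound over the edges gives $\frac12\E|L^{\sG}-\E_AL_n|\le\TV(P_{n,d},P')+Cn^2/d$.
\end{proof}

\subsection{Proofs for random geometric graphs}\label{sec:graphs}

We deduce the main theorem from the following sharper statement.

\begin{theorem}\label{thm:product}
Assume \eqref{eq:critical}, and let $\Lambda_k=\prod_{j\le k}\big(1+X_j(B)\big)$, where $B=\rho_p\bar A$. Then
\[
\E|L^{\sG}-\Lambda_n|\le C/\sqrt n.
\]
\end{theorem}

Put $Z_k=\E_AL_k$. The edges not contained in $\{1,\dots,k\}$ are independent of $\cF_k$, so $Z_k=\E[L_k\mid\cG_k]=\E[L_n\mid\cG_k]$ is a $(\cG_k)$-martingale. The key step is that it almost obeys the recursion that defines $\Lambda_k$.

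\begin{lemma}\label{lem:step}
For $2\le k\le n$, we have $Z_k=Z_{k-1}\big(1+X_k(B)\big)+\varepsilon_k$ with $\E\varepsilon_k^2\le C/n^2$.
\end{lemma}

\begin{proof}
Multiply the expansion \eqref{eq:row} by $L_{k-1}$ and apply $\E_A$. Given $A$, the entries of the $k$th row are independent of each other and of $\cF_{k-1}$, with means $B_{ik}$. Therefore
\begin{equation}\label{eq:error}
\varepsilon_k=\E_A[L_{k-1}r_k]+d^{-1/2}\sum_{i<j<k}\delta_{ij}B_{ik}B_{jk},
\qquad\delta_{ij}=\E_A\big[L_{k-1}(\chi_kY_{ij}-B_{ij})\big].
\end{equation}
The first term has second moment at most $\E[L_{k-1}^2r_k^2]\le C/n^2$, by \eqref{eq:row} and \eqref{eq:L2}.

For the second term, write
\[
\delta_{ij}=\E_A\big[L_{k-1}\chi_k\,(Y_{ij}-B_{ij})\big]-B_{ij}\,\E_A\big[L_{k-1}(1-\chi_k)\big].
\]
Given $A$, the variables $Y_{ij}-B_{ij}$ are orthogonal, with second moments at most $K$. Apply Bessel's inequality to the first part, and Cauchy--Schwarz with \eqref{eq:cutoff} to the second:
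\[
\sum_{i<j<k}\delta_{ij}^2\le2K\,\E_AL_{k-1}^2+Kn^2\,\E_AL_{k-1}^2\cdot\E_A(1-\chi_k)\le5K\,\E_AL_{k-1}^2.
\]
The $\delta_{ij}$ are $\cG_{k-1}$-measurable. The products $B_{ik}B_{jk}$ are independent of $\cG_{k-1}$ and orthogonal, with second moments $\rho_p^4\le1$. So the second term in \eqref{eq:error} has second moment at most $d^{-1}\E\sum\delta_{ij}^2\le C/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The same orthogonality gives $\E[X_k(B)^2\mid\cG_{k-1}]\le Kn^2/d\le C/n$. Also $\E[X_k(B)\mid\cG_{k-1}]=0$, so $D_k=Z_k-\Lambda_k$ is a $(\cG_k)$-martingale with $D_1=0$. By Lemma~\ref{lem:step}, its increments are $D_{k-1}X_k(B)+\varepsilon_k$, and hence
\[
\E D_k^2=\E D_{k-1}^2+\E\big(D_{k-1}X_k(B)+\varepsilon_k\big)^2\le\Big(1+\frac Cn\Big)\E D_{k-1}^2+\frac C{n^2}.
\]
Iterating gives $\E D_n^2\le C/n$. Finally, $\E|L^{\sG}-Z_n|\le C/n$ by Lemma~\ref{lem:tv}.
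\end{proof}

It remains to take the logarithm of the product. For real numbers with $\max_k|\xi_k|\le1/2$, Taylor's formula gives
\begin{equation}\label{eq:log}
\Big|\log\prod_k(1+\xi_k)-\sum_k\xi_k+\frac12\sum_k\xi_k^2\Big|\le\max_k|\xi_k|\cdot\sum_k\xi_k^2.
\end{equation}
We also use the martingale central limit theorem \citep[Theorem~2.3]{mcleish}: if a triangular array of martingale differences satisfies $\E\max_k\xi_{n,k}^2\to0$ and $\sum_k\xi_{n,k}^2\to t^2>0$ in probability, then $\sum_k\xi_{n,k}\convd\cN(0,t^2)$.

\begin{lemma}\label{lem:clt}
Let the entries of $W$ be i.i.d.\ from a fixed law with mean zero, variance $\sigma^2>0$ and finite fourth moment, and let $t=\sigma^3\theta$. Then $S_n(W/\sigma)\convd\cN(0,1)$ and, in probability,
\[
\max_k|X_k(W)|\to0,\qquad\sum_kX_k(W)^2\to t^2,\qquad\sum_kX_k(W)-t\,S_n(W/\sigma)\to0.
\]
\end{lemma}

\begin{proof}
The variables $X_k=X_k(W)$ are martingale differences. A term in the expansion of $X_k^4$ contains eight factors from the $k$th row, and it has mean zero unless each of them is repeated. This leaves $O(n^4)$ terms, each with bounded mean because no entry occurs more than four times. Thus
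\[
\E\max_kX_k^4\le\sum_k\E X_k^4=O(n^5/d^2)=O(1/n).
\]
The conditional variance of $X_k$ given the earlier rows is $v_k=\sigma^4d^{-1}\sum_{i<j<k}W_{ij}^2$. The martingale sum $\sum_k(X_k^2-v_k)$ has second moment at most $\sum_k\E X_k^4\to0$. Moreover,
\[
\sum_kv_k=\sigma^4d^{-1}\sum_{1\le i<j\le n}(n-j)W_{ij}^2
\]
has mean $\sigma^6\binom n3/d\to t^2$ and variance $O(n^4/d^2)$. So $\sum_kX_k^2\to t^2$, and therefore $\sum_kX_k\convd\cN(0,t^2)$. The remaining claims follow from $\sum_kX_k=\sigma^3\big(\binom n3/d\big)^{1/2}S_n(W/\sigma)$.
\end{proof}

The last ingredient is a standard form of Le Cam's third lemma. We include its proof in Appendix~\ref{app:lecam}.

\begin{lemma}\label{lem:lecam}
Let $\mu_n\ll\nu_n$ be probability measures and let $t>0$. Suppose that $T_n\convd\cN(0,1)$ under $\nu_n$ and that $\log(\dd\mu_n/\dd\nu_n)=tT_n-t^2/2+o_{\nu_n}(1)$. Then $\log(\dd\mu_n/\dd\nu_n)$ converges in law to $\cN(t^2/2,t^2)$ under $\mu_n$ and to $\cN(-t^2/2,t^2)$ under $\nu_n$. Moreover,
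\[
\TV(\mu_n,\nu_n)\to2\Phi(t/2)-1,\qquad\mu_n(T_n\le t/2)+\nu_n(T_n>t/2)\to2\Phi(-t/2).
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:test}]
Apply Lemma~\ref{lem:clt} to $W=B$, for which $\sigma=\rho_p$ and $t=\theta_p$. Together with \eqref{eq:log}, it shows that $S_n(\bar A)\convd\cN(0,1)$ and
\[
\Lambda_n=\exp\big(\theta_pS_n(\bar A)-\theta_p^2/2\big)\big(1+o_{Q_n}(1)\big).
\]
In particular, $\Lambda_n$ is bounded away from zero in probability, so Theorem~\ref{thm:product} gives $L^{\sG}/\Lambda_n\to1$ in probability. This proves \eqref{eq:expansion}. Lemma~\ref{lem:lecam} with $T_n=S_n(\bar A)$ and $t=\theta_p$ gives all the other assertions.
\end{proof}

\subsection{Proofs for matrices and rank statistics}\label{sec:ranks}

Here $p$ plays no role, and we use the construction of Section~\ref{sec:rows} with $p=1/2$.

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
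By \eqref{eq:cutoff}, all the $\chi_k$ equal one with probability tending to one. On that event, $\ell_k-1=X_k(Y)+r_k$. By \eqref{eq:row}, $\E(\sum_kr_k)^2=\E\sum_kr_k^2\le C/n$. Hence the three limits in probability of Lemma~\ref{lem:clt}, with $W=Y$, still hold when $X_k(Y)$ is replaced by $\ell_k-1$. Now \eqref{eq:log} gives
\begin{equation}\label{eq:matrix}
\log L_n=\theta S_n(Y)-\theta^2/2+o_{Q_n}(1),\qquad S_n(Y)\convd\cN(0,1).
\end{equation}
For $d\ge n$, each row $R^{1/2}u_{k-1}$ has a conditional density, so $P_{n,d}\ll Q_n$. By Lemma~\ref{lem:tv}, $\E|\dd P_{n,d}/\dd Q_n-L_n|\to0$. Thus \eqref{eq:matrix} also holds for $\dd P_{n,d}/\dd Q_n$, and Lemma~\ref{lem:lecam} applies.
\end{proof}

For ranks we need one further fact, which is proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:rank}
We have $S_n(Y)-S_n(G)=o_{Q_n}(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
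Let $H=\exp(\theta S_n(G)-\theta^2/2)$, which is a function of $\Pi$. By \eqref{eq:matrix} and Lemma~\ref{lem:rank}, $S_n(G)\convd\cN(0,1)$ and $L_n-H=o_{Q_n}(1)$. For fixed $h$, the variable $(L_n-H)\1\{H\le h\}$ is bounded in $L^2$ by \eqref{eq:L2}, so it tends to zero in $L^1$. The same is then true of its conditional expectation given $\Pi$. Since $H$ is tight, $\E[L_n\mid\Pi]=H+o_{Q_n}(1)$.

By Lemma~\ref{lem:tv}, $\E[L_n\mid\Pi]$ is within $C/n$ in $L^1$ of $\dd P^{\sR}_{n,d}/\dd Q^{\sR}_n$. As $1/H$ is also tight, the logarithm of this likelihood ratio is $\theta S_n(G)-\theta^2/2+o_{Q_n}(1)$. Lemma~\ref{lem:lecam} completes the proof.
\end{proof}

\appendix

\section{Le Cam's third lemma}\label{app:lecam}

\begin{proof}[Proof of Lemma~\ref{lem:lecam}]
Let $f_n=\dd\mu_n/\dd\nu_n$. Under $\nu_n$, the pair $(T_n,f_n)$ converges in law to $(\zeta,e^{t\zeta-t^2/2})$, where $\zeta\sim\cN(0,1)$. The $f_n$ are nonnegative and have mean one, as does their limit, so they are uniformly integrable. It follows that the limit of the pair under $\mu_n$ is the same law tilted by $e^{t\zeta-t^2/2}$, which turns $\zeta$ into $\cN(t,1)$. All the claims follow from these two limits and the identity $\TV(\mu_n,\nu_n)=\mu_n(f_n>1)-\nu_n(f_n>1)$.
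\end{proof}

\section{Additional proof for rank statistics}\label{app:rank}

This appendix is not needed for graphs. As in \citet[Appendix~D]{mw}, the argument rests on exchangeability and on the fact that the scores $G_e$ sum to zero. Here $e$ ranges over the $m$ pairs of vertices.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $\bar Y=m^{-1}\sum_eY_e$ and $U_e=Y_e-\bar Y$. Expanding the products gives
\[
\binom n3^{1/2}\big(S_n(U)-S_n(Y)\big)=2\binom n3\bar Y^3-\bar Y\Sigma,
\]
where $\Sigma$ is the sum of $Y_eY_{e'}$ over unordered pairs of distinct edges with a common vertex. Since $\E\bar Y^2=1/m$ and $\E\Sigma^2=3\binom n3$, we get $S_n(U)-S_n(Y)=o_{Q_n}(1)$. It remains to compare $U$ with $G$.

By the law of large numbers, $\Pi(e)/(m+1)-\Phi(Y_e)\to0$ in probability, and so $G_e-Y_e\to0$ in probability. Since $|\Phi^{-1}|$ increases away from $1/2$, comparing a Riemann sum with its integral gives $\E G_e^8\le\frac{m+1}m\E Y_e^8$. Hence $\eta:=\|U_e-G_e\|_6\to0$.

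Let each of $V^1,\dots,V^6$ be one of the arrays $U$, $G$, $U-G$. These arrays sum to zero, and they are jointly exchangeable under all permutations of the $m$ pairs. We claim that if exactly $s$ pairs occur just once in the list $e_1,\dots,e_6$, then
\begin{equation}\label{eq:single}
\Big|\E\prod_{a=1}^6V^a_{e_a}\Big|\le Cm^{-s/2}\prod_{a=1}^6\|V^a_{e_a}\|_6.
\end{equation}
For $s=0$ this is H\"older's inequality. Otherwise, suppose that $e_1$ occurs once, and let $F=\{e_2,\dots,e_6\}$. Replacing $e_1$ by any $e\notin F$ leaves the expectation unchanged. Averaging over such $e$ and using $\sum_eV^1_e=0$, we obtain
\[
\E\prod_{a=1}^6V^a_{e_a}=-\frac1{m-|F|}\sum_{e\in F}\E\Big[V^1_e\prod_{a=2}^6V^a_{e_a}\Big].
\]
Each list on the right has $s-1$ or $s-2$ pairs that occur once, so \eqref{eq:single} follows by induction.

By telescoping, $S_n(U)-S_n(G)$ is a sum of three terms of the form $\binom n3^{-1/2}\sum V^1_{ij}V^2_{ik}V^3_{jk}$, summed over all triangles, in each of which one array is $U-G$. Square such a term and apply \eqref{eq:single}. There are $O(n^3)$ pairs of equal triangles ($s=0$), $O(n^4)$ pairs sharing one edge ($s=4$), and $O(n^6)$ pairs sharing no edge ($s=6$). The second moment is therefore at most
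\[
C\eta^2n^{-3}\big(n^3+n^4m^{-2}+n^6m^{-3}\big)\le C\eta^2\longrightarrow0.\qedhere
\]
\end{proof}

\section*{AI Disclosure}

This paper was written by an AI system. Its proofs have not been checked in a proof assistant.

\end{document}
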